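\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\bsq}{\hfill$\blacksquare$}
\newcommand{\tO}{\widetilde O}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\la}{\lambda}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf The Growth of the Yellowstone Permutation} \bigskip \\

{\bf Abstract}
\end{center}

The Yellowstone permutation, a relative of the EKG sequence, starts $1,2,3$, and each later term $y_n$ is the least unused number that has a common factor with $y_{n-2}$ and none with $y_{n-1}$. Applegate et al.\ gave a conjectural description of its growth, but no linear bound seems to have been known in either direction. We determine its growth to second order. Every large prime $p$ occurs in a pattern $2p,*,p,*,\kappa p$. Apart from the terms $p$ and $\kappa p$, every term is $n+O(n/\log n)$, and every even term satisfies the conjectured formula $y_n=n(1-1/(2\log n))+o(n/\log n)$. We obtain the corresponding formula for almost all odd terms, and show that the conjectured alternation of parities (``Hypothesis A'') fails at no more than $o(N/\log N)$ of the first $N$ places.

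\section{Introduction}

Let $y_1=1$, $y_2=2$, $y_3=3$, and for $n\ge4$ let $y_n$ be the least positive integer, different from all earlier terms, such that
$$\gcd(y_n,y_{n-2})>1,\qquad \gcd(y_n,y_{n-1})=1 .$$
This is the {\em Yellowstone permutation}, introduced by Zumkeller in 2004 (A098550 in the On-Line Encyclopedia of Integer Sequences). It begins
$$
\begin{array}{rrrrrrrrrrr}
1&2&3&4&9&8&15&14&5&6&\\
25&12&35&16&7&10&21&20&27&22&\\
39&11&13&33&26&45&28&51&32&17&\cdots
\end{array}
$$
Its graph dips at each prime and shoots up two places later, at a ``geyser.''

The prototype for such sequences is the EKG sequence, in which each term need only share a factor with the one before. Lagarias, Rains and Sloane [Lagarias et al.\ 2002] proved that the EKG sequence is a permutation obeying linear upper and lower bounds, and they conjectured a two-term asymptotic formula. The leading terms, and the pattern $2p,p,3p$ at the primes, were established in [Hofman and Pilipczuk 2008].

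Much less is known once a coprimality condition is added. Applegate, Havermann, Selcoe, Shevelev, Sloane and Zumkeller [Applegate et al.\ 2015] proved that $(y_n)$ is a permutation. From $10^8$ terms they derived a detailed model of its growth, all of which they left as conjecture. They also asked whether the primes occur in order. For the Enots Wolley sequence, in which the two gcd conditions are interchanged, surjectivity was proved only recently [Nichols 2026].

The new difficulty is obstruction. In the EKG sequence the term after a multiple of $q$ certifies that all smaller multiples of $q$ have been used. Here it certifies this only for the multiples coprime to the intervening term, so the terms of even index and those of odd index can hold each other back. There is also no room to spare, because the even numbers can fill at most half of the places.

In this paper we prove the conjectured two-term formulae for the even terms, the primes and the geysers, together with a two-term formula for almost all other terms. We also show that all large primes occur in order. The exact alternation of parities conjectured by Applegate et al.\ is proved only outside a sparse exceptional set. The results are unconditional and use no computation.

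The theorems are stated in Section 2. Section 3 bounds the number of times the sequence can cross a given level, using a theorem from extremal set theory, and Section 4 contains the sieve estimates. Section 5 shows that neighboring terms are usually close, from which Section 6 deduces the leading term of $y_n$ for every $n$. Sections 7 and 8 separate the even terms from the odd ones and obtain the second term. Section 9 lists what remains open.

\section{The asymptotic formulae}

A {\em geyser} is a term that comes two places after a prime. A composite term that is not a geyser is {\em ordinary}. Since $(y_n)$ is a permutation, these words apply to numbers as well as to terms.

\begin{theorem}\label{T1}
For every sufficiently large prime $p$, the first multiple of $p$ in the sequence is $2p$, and it is the first of five consecutive terms
$$2p,\quad b,\quad p,\quad b',\quad \kappa p,$$
where $\kappa$ is the least integer $\ge3$ coprime to $b'$. All sufficiently large primes occur in increasing order.
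\end{theorem}

Let $\Gamma(x)$ be the number of geysers of value at most $x$. By Theorem~\ref{T1}, $0\le\Gamma(x)\le\pi(x/3)+O(1)$. Put
$$\Phi(n)=n-\frac{n}{2\log n},\qquad \Psi(n)=n+\frac{n}{2\log n}+2\Gamma(n),\qquad \rho(n)=\frac{n}{(\log n)^{5/4}} .$$

\begin{theorem}\label{T2}
{\rm (1)} Every even ordinary term satisfies $y_n=\Phi(n)+O(\rho(n))$.

{\rm (2)} Every prime term satisfies $y_n=\frac12\Phi(n)+O(\rho(n))$, and every geyser $y_n=\kappa p$ satisfies $y_n=\frac{\kappa}{2}\bigl(\Phi(n)+O(\rho(n))\bigr)$.

{\rm (3)} Every odd ordinary term satisfies
$$\Phi(n)-O(\rho(n))\le y_n\le \Psi(n)+O(\rho(n)),$$
and all but $o(N/\log N)$ of those with $n\le N$ satisfy $y_n=\Psi(n)+O(\rho(n))$.
\end{theorem}

If each multiplier $\kappa$ occurs with a limiting frequency $\sigma(\kappa)$, as is assumed in [Applegate et al.\ 2015], then $\Psi(n)=n+(\alpha+o(1))n/\log n$ with $\alpha=\frac12+2\sum\sigma(\kappa)/\kappa$. This is the constant predicted there.

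Call $n$ a {\em defect} if $y_{n-1}$ and $y_n$ are both odd and $y_n$ is not prime. Hypothesis A of [Applegate et al.\ 2015] says that even and odd composite terms alternate, except in the pattern of Theorem~\ref{T1}, where $b'$ is even. Given that theorem, the hypothesis for large $n$ amounts to the absence of defects.

\begin{theorem}\label{T3}
There are $O(\rho(N))$ defects $n\le N$.
\end{theorem}

\section{Basic properties}

Throughout, $X$ is large, $L=\log X$, $\la=\log L$ and $z=L^4$. Both $F\lesssim G$ and $F=\tO(G)$ mean $|F|\ll G\la^{O(1)}$. Indices are also called {\em times}, and are at most $5X$. A number is {\em used} at time $t$ if it lies in $V_t=\{y_n:n\le t\}$. The greedy rule says:

\begin{quote}
If $u$ is unused at time $n+1$, shares a factor with $y_n$, and is coprime to $y_{n+1}$, then $y_{n+2}\le u$.
\end{quote}

An integer is {\em rough} if it has no prime factor $\le z$. Its {\em smooth part} is its largest divisor composed of primes $\le z$. We write $\omega(b)$ for the number of distinct prime factors of $b$, so $\omega(b)\ll L/\la$ when $b\le X^3$. We use the following standard facts.

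\begin{description}
\item[(S1)] If $\mathcal P$ is a set of primes $\le x$, an interval of length $x\ge2$ contains $\ll x\prod_{p\in\mathcal P}(1-1/p)$ integers with no factor in $\mathcal P$. It contains $\ll x/\log x$ primes.
\item[(S2)] An interval of length $x\ge L^{12}$ contains $\gg x/\la$ rough integers. If $b\le X^3$, then $O(x/L^3)$ of its integers share with $b$ a prime $>z$. Hence $\gg x/\la$ of its integers are coprime to $b$.
\item[(S3)] For $x\le X^3$, there are $O(x/L^5)$ integers $k\le x$ with $\omega(k)>10\la$. There are $O(X^{0.99})$ integers up to $XL$ whose smooth part exceeds $X^{1/10}$.
\item[(S4)] The gaps of length $>X^{1/5}$ between consecutive primes up to $X$ have total length $O(X/L^{10})$.
\end{description}
For (S1) and (S2) see [Halberstam and Richert 1974, Chapters 2 and 8]. The first part of (S3) follows from $\sum_{k\le x}2^{\omega(k)}\ll xL$, and the second from Rankin's trick with exponent $1/8$. Fact (S4) follows from the prime number theorem in almost all intervals of length $x^{1/6+\varepsilon}$ [Saffari and Vaughan 1977, Lemma 5]. We also use the prime number theorem with its classical error term.

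The first lemma follows the reasoning of [Lagarias et al.\ 2002, Lemma 1] and [Applegate et al.\ 2015, Section 2].

\begin{lemma}\label{Lnew}
For $t\ge3$ the primes dividing members of $V_t$ are exactly those below some prime $P(t)$. If $q$ is the least prime factor of $y_{n-2}$, then $y_n\le qP(n-1)$, with equality just when $y_n$ has a new prime factor. For $n\le5X$ we have $y_n\le X^3$ and $P(n)\ll X\la$.
\end{lemma}

\paragraph{Proof.}
The number $qP(n-1)$ is a candidate for $y_n$, and no smaller candidate has a new prime factor. This gives the first two assertions by induction. It follows that $P(n)$ is at most the $n$th prime, so $y_n\le X^3$. When $p$ first appears, in $qp$, every $qk$ with $k<p$ coprime to the preceding term has been used. So $p/\la\ll X$ by (S2). \bsq

\medskip
The terms of even index and the terms of odd index form two {\em threads}. {\em Step $n$} is the passage from $y_n$ to $y_{n+2}$. It {\em rises through $Y$} if $y_n\le Y<y_{n+2}$, and {\em falls through $Y$} if $y_{n+2}\le Y<y_n$. Rises and falls alternate in each thread. The idea of counting them comes from the work on the EKG sequence in [Lagarias et al.\ 2002] and [Hofman and Pilipczuk 2008]. In that sequence a prime can cause only one rise through a given level. The following is a substitute.

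\begin{lemma}\label{Lcross}
There is $H=X^{o(1)}$ such that, for every prime $q$ and level $Y$, at most $H$ steps rise through $Y$ from a multiple of $q$.
\end{lemma}

\paragraph{Proof.}
The skew set-pair theorem [Frankl 1982] states that if $A_1,\dots,A_k$ and $B_1,\dots,B_k$ are sets of size at most $a$, with $A_i\cap B_i=\emptyset$ for all $i$ and $A_i\cap B_j\ne\emptyset$ for $i<j$, then $k\le\binom{2a}{a}$.

Let the steps be $n_1<\dots<n_k$, and let $A_i$ and $B_i$ be the sets of prime factors of $y_{n_i+1}$ and $y_{n_i}$. These two sets are disjoint. Let $i<j$. Then $n_j>n_i+2$, because $q\nmid y_{n_i+1}$ and $y_{n_i+2}>Y$. So $y_{n_j}$ is a multiple of $q$ that was passed over in favor of the larger number $y_{n_i+2}$. It must therefore share a factor with $y_{n_i+1}$. The theorem applies with $a\ll L/\la$. \bsq

\medskip
A composite number $\le Y$ has a prime factor $\le\sqrt Y$. So in a period containing $K$ prime terms,
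\begin{equation}\label{falls}
\#\{\text{steps that fall through }Y\}\le K+H\sqrt Y+3 .
\end{equation}
By Lemma~\ref{Lnew} we always have $K\lesssim X/L$.

\section{Sieve estimates}

We first show that few primes can carry a thread over an interval that is mostly unused.

\begin{lemma}\label{Lthin}
Let $s\in\{1,2\}$, and let $J\subset(0,X^3]$ be an interval of length $R$ with $\max J\le RL^2$. Suppose at most $K$ multiples of $s$ in $J$ are used at time $t$. Let $Q$ be the set of primes dividing some $y_{n-2}$ with $n\le t$, $y_n>\max J$ and $\gcd(y_{n-1},s)=1$. Then
$$\sigma:=\sum_{q\in Q,\ q\le R/L^{13}}\frac1q\ll\frac{\la^2K}{R}.$$
\end{lemma}

\paragraph{Proof.}
Take $q$ in the sum, with its index $n$. By (S2) and (S3), $J$ contains $\gg R/(q\la)$ numbers $sqk$ with $\gcd(k,y_{n-1})=1$ and $\omega(k)\le10\la$. All of them are used, by the greedy rule. Each arises from at most $10\la+2$ primes $q$. \bsq

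\begin{lemma}\label{Llarge}
All but $\tO(X/L)$ members of $V_X$ are at most $X\la^3$.
\end{lemma}

\paragraph{Proof.}
We count the terms in $(Y,2Y]$, where $Y=2^jX\la^3\le X^3$. Lemma~\ref{Lthin} with $s=1$, $J=(0,Y]$ and $t=X+2$ gives $\sigma\ll\la^2X/Y=o(1)$. A term in $(Y,2Y]$ is composite by Lemma~\ref{Lnew}. Either it begins a fall through $Y$, or all its prime factors lie in $Q$.

There are $O(\la)$ values $Y\le XL^{14}$. For each of them there are $\tO(X/L)$ falls, by \eqref{falls}. Sorting the other terms by their least prime factor and applying (S1) to the cofactor, we find $\ll\sigma Y/L\lesssim X/L$ of them.

If $Y>XL^{14}$, then every prime of $Q$ is counted in $\sigma$. By Lemma~\ref{Lcross} there are at most $\sigma P(X)+H\sigma\sqrt Y$ rises, and the falls exceed the rises by at most $2$. At most $2Y\sigma^2$ composite numbers up to $2Y$ have all their prime factors in $Q$. The total is $\lesssim X^2/Y+X^{1/2+o(1)}$, and its sum over these $Y$ is $O(X/L)$. \bsq

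\medskip
Say that the index $n$ {\em misses} $u$ if $u\notin V_n$, $u<y_{n+1}$ and $\gcd(u,y_n)=1$. This can happen only if $u$ is coprime to $y_{n-1}$. The next lemma shows that it is rare, so that on average $y_{n+1}$ behaves like the least unused number coprime to $y_n$.

\begin{lemma}\label{Lmiss}
Let $J,J'\subset(0,XL]$ be intervals of lengths $R,R'\ge X/L^{10}$, and let $I$ be the set of $n$ with $y_{n-1}\in J'$ and $y_{n+1}>\max J$.

{\rm (1)} Let $d\le X^{1/10}$, and let $I'\subset I$ be a nonempty set with $\gcd(y_n,d)=1$ for all $n\in I'$. The number of $u\in J$ with smooth part $d$ that are unused at time $\max I'$ is
$$\ll\frac Rd\min\Bigl(1,\frac{R'}{L|I'|}\Bigr).$$

{\rm (2)} There are $\tO(RR'/L)$ pairs $(n,u)\in I\times J$ such that $n$ misses $u$.
\end{lemma}

\paragraph{Proof.}
(1) Let $Q$ consist of the primes in $(z,X^{1/10}]$ that divide $y_{n-1}$ for some $n\in I'$. For each $q\in Q$ choose such an $n$ and put $b_q=y_n$. If one of our numbers $u$ is divisible by $q\in Q$, it shares a prime $r$ with $b_q$, by the greedy rule. Here $r\ne q$, and $r>z$ since $r\nmid d$. The number of these $u$ is at most
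\begin{equation}\label{blocked}
\sum_{q\in Q}\ \sum_{r\mid b_q,\ r>z}\Bigl(\frac{R}{dqr}+1\Bigr)\ll\frac{R}{dL^2}.
\end{equation}
By (S1), the number of remaining $u$, and the size of $I'$, are respectively
$$\ll\frac Rd\prod_{p\le z\text{ or }p\in Q}\Bigl(1-\frac1p\Bigr)\qquad\text{and}\qquad \ll R'\prod_{z<p\le X^{1/10},\ p\notin Q}\Bigl(1-\frac1p\Bigr).$$
The product of these bounds is $\ll RR'/(dL)$. Since $|I'|\le R'+1$, (1) follows.

(2) By (S3) we may ignore the $u$ with smooth part $d>X^{1/10}$. For any other $d$, list the $n\in I$ with $\gcd(y_n,d)=1$ in increasing order. By (1), the $j$th of them misses $\ll(R/d)\min(1,R'/(Lj))$ numbers of $J$ with smooth part $d$. The sum over $j$ is $\ll\la RR'/(dL)$, and $\sum1/d\ll\la$. \bsq

\medskip
Fix an integer $w\in[X/L^5,2X/L^5]$ divisible by all primes up to $L/2$. The {\em cells} are the intervals $J_i=((i-1)w,iw]$, $i\ge1$, and $[u]$ denotes the index of the cell containing $u$. The last lemma of this section uses the eigenvalue argument familiar from Hoffman's bound for independent sets.

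\begin{lemma}\label{Lpairs}
Let $S,S'$ be subsets of two cells below $XL$, and let $c$ be the number of coprime pairs in $S\times S'$. Suppose $S$ contains a proportion $\alpha$ of the even numbers of its cell, and $S'$ a proportion $\beta$ of the odd numbers of its cell. Then
$$|S|+|S'|-w\le-\tfrac38w(1-\alpha)(1-\beta)+O\bigl(\la(c/w+w/L)\bigr).$$
\end{lemma}

\paragraph{Proof.}
For an odd prime $p$, let $k_p(u,v)$ be $0$, $p/(p-1)$ or $p(p-2)/(p-1)^2$ according as $p$ divides both, one or neither of $u,v$. As an averaging operator modulo $p$, this symmetric kernel fixes the constants, and its only other nonzero eigenvalue is $-1/(p-1)$. So $k=\prod_{3\le p\le L/2}k_p$ has norm at most $1/2$ on functions of mean zero.

Each parity class of a cell is equidistributed modulo the product of these primes. Summing over even $u\in S$ and odd $v\in S'$, we get
\begin{align*}
\frac4{w^2}\sum k(u,v)&\ge\alpha\beta-\tfrac12\sqrt{\alpha\beta(1-\alpha)(1-\beta)}\\
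&\ge\tfrac12\alpha\beta-\tfrac18(1-\alpha)(1-\beta)
=\tfrac12\bigl(\alpha+\beta-1+\tfrac34(1-\alpha)(1-\beta)\bigr).
\end{align*}
Now $k\ll\la$, and $k(u,v)=0$ unless $u,v$ are coprime or share a prime $>L/2$. There are $O(w^2/L)$ pairs of the latter kind, so the left side is $\ll\la(c/w^2+1/L)$. Add the same inequality for odd $u$ and even $v$, discard its product term, and multiply by $w$. \bsq

\section{Neighboring terms are usually close}

Let $\delta(t)$ be the number of members of $V_t$ that exceed $t$. It is also the number of integers in $[1,t]$ unused at time $t$. The aim of this section is the following self-improving estimate.

\begin{prop}\label{P1}
Fix $\varepsilon>0$ and let $X/L^{1-\varepsilon}\le A\lesssim X$. If $|y_n-n|\le A$ for all but $\tO(X/L)$ indices $n\le X$, then $\delta(X)\lesssim\sqrt{AX/L}$.
\end{prop}

\paragraph{Remark.}
Regard each term as matched to its neighbor. Lemma~\ref{Lmiss} makes this matching almost stable: it rarely happens that two coprime numbers are each matched to something larger than the other. Lemma~\ref{Lpairs} then shows that the number of matched pairs straddling an interval can hardly increase as the interval slides upward.

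\medskip
We set this up so that it can be used again in Section 7. Suppose that, for some fixed $\varepsilon'>0$,
$$X/L\le A\le W\lesssim X,\qquad W\le AL^{1-\varepsilon'},\qquad \Delta=\sqrt{AW/L}.$$
Then $W/L\le\Delta\le AL^{-\varepsilon'/2}$. Let $T$ be the set of indices in $(X-W,X]$, and let $\sR=(X-W+2A,\,X+5A]$. We assume:

\medskip\noindent
(P1) For all but $\tO(W/L)$ indices $n\in T$, the term $y_n$ is composite and $|y_n-n|\le A$.

\noindent
(P2) Only $\tO(W/L)$ members of $V_{X-W}$ lie in $\sR$.

\medskip
Call $n$ {\em regular} if $n-1$, $n$ and $n+1$ lie in $T$ and have the property in (P1). Define
\begin{align*}
\sD_{ij}&=\{n\text{ regular}:\ [y_n]\le i,\ [y_{n+1}]>j\},\\
S_{ij}&=\{y_n\in J_i:\ n\text{ regular},\ [y_{n+1}]>j\},\\
S'_{ij}&=S_{ji}\cup(J_j\setminus V_X).
\end{align*}

\begin{lemma}\label{Lstable}
There are $\tO(\Delta^2)$ pairs $(n,v)$ such that $\gcd(y_n,v)=1$ and, for some $i<j$, $n\in\sD_{ij}$ and $v\in S'_{ij}$.
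\end{lemma}

\paragraph{Proof.}
We have $y_n<v<y_{n+1}$. If $v\notin V_n$, then $n$ misses $v$. Otherwise $v=y_{n'}\in S_{ji}$ with $n'<n$, and $n'$ misses $y_n$. In both cases a regular index $m$ misses a number $u$, where $\{y_m,u\}=\{y_n,v\}$, $[u]<[y_{m+1}]$ and $|u-m|\le4A$. There are $O(W/w)$ possible cells for $u$, and each confines $y_{m-1}$ to an interval of length $O(A)$. By Lemma~\ref{Lmiss}(2), each cell contributes $\tO(wA/L)$ pairs. \bsq

\begin{lemma}\label{Ldrift}
Let $0\le g\le A$. There are an integer $h$ with $g+\Delta\le hw\le g+2\Delta$, and numbers $e_i\ge0$ with $\sum e_i\lesssim\Delta$, such that $D_i=|\sD_{i,i+h}|$ satisfies
$$D_i-D_{i-1}\le e_i-\tfrac38w(1-\alpha_i)(1-\beta_i)$$
whenever $J_i,J_{i+h}\subset\sR$. Here $\alpha_i,\beta_i$ are the proportions of Lemma~\ref{Lpairs} for $S=S_{i,i+h}$ and $S'=S'_{i,i+h}$.
\end{lemma}

\paragraph{Proof.}
Let $j=i+h$. By definition,
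$$D_i-D_{i-1}=|S_{ij}|-\#\{n\text{ regular}:\ [y_n]<i,\ [y_{n+1}]=j\}.$$
Let $b_j$ count the members of $J_j\cap V_X$ that are not of the form $y_{n+1}$ with $n$ and $n+1$ regular. Let $N_{ij}$ count the $n$ with $n$ and $n+1$ regular, $[y_{n+1}]=j$ and $[y_{n+2}]\le i\le[y_n]$. Every number of $J_j\setminus S'_{ij}$ is accounted for by $b_j$, by $N_{ij}$, or by the subtracted term above. Hence
$$D_i-D_{i-1}\le|S_{ij}|+|S'_{ij}|-w+b_j+N_{ij}.$$
Lemma~\ref{Lpairs} gives the stated inequality with $e_i=b_j+N_{ij}+O(\la(c_{ij}/w+w/L))$, where $c_{ij}$ is the number of coprime pairs in $S_{ij}\times S'_{ij}$.

For every $h$, the terms $b_j$ and $\la w/L$ contribute $\tO(W/L)$ to $\sum e_i$, by (P1) and (P2). Lemma~\ref{Lstable} gives $\sum_{i<j}c_{ij}\lesssim\Delta^2$.

An index counted by $N_{ij}$ either has $[y_n]=i$, or gives a fall through $iw$ at a time in $T$ within $A+2$ of $iw$. Apply \eqref{falls} to each of these periods. Each of the $\tO(W/L)$ prime terms in $T$ lies in $O(A/w)$ of them, so
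$$\sum_{i,j}N_{ij}\lesssim W+\frac WwX^{1/2+o(1)}+\frac{AW}{Lw}\lesssim\frac{\Delta^2}{w}.$$
Averaging over the $\gg\Delta/w$ permitted values of $h$ completes the proof. \bsq

\begin{lemma}\label{Lceiling}
Let $Y\le Y'$ and $(Y',Y'+A]\subset\sR$. Suppose $(Y-W,Y]$ contains a set $U$ of at least $\Delta$ positive integers unused at time $X$, and that only $\tO(\Delta)$ regular $n$ have $y_n\le Y$ and $y_{n+1}>Y'$. Then only $\tO(\Delta)$ indices $n\in T$ have $y_n>Y'$.
\end{lemma}

\paragraph{Proof.}
Consider the rough terms $y_n\in(Y',Y'+A]$ with $n\le X$. Discard those with $n$ or $n-1$ not regular, those with $y_{n-1}\le Y$, and those for which step $n-1$ falls through $Y$. By (P1), (P2), the hypothesis and \eqref{falls}, we lose $\tO(\Delta)$ terms. Each remaining $n$ has $y_{n+1}>Y$, so by (S2) it misses at least half of $U$. Since $y_{n-1}$ lies in an interval of length $O(A)$, Lemma~\ref{Lmiss}(2) allows only $\tO(AW/(L\Delta))=\tO(\Delta)$ such $n$.

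Thus only $\tO(\Delta)$ rough numbers in $(Y',Y'+A]$ are used. If $R$ is $\Delta$ times a large enough fixed power of $\la$, then $R\le A$, and $(Y',Y'+R]$ contains at least $\Delta$ unused rough numbers. Every regular $n$ with $y_{n+1}>Y'+R$ misses at least half of these. By Lemma~\ref{Lmiss}(2) there are $\tO(RW/(L\Delta))=\tO(\Delta)$ such $n$. Finally, at most $R+1$ terms lie in $(Y',Y'+R]$. \bsq

\paragraph{Proof of Proposition~\ref{P1}.}
Take $W=X+2A$. Then (P1) holds, since $V_X$ contains $\tO(X/L)$ primes, and (P2) is vacuous. Apply Lemma~\ref{Ldrift} with $g=0$. Let $U$ consist of the $\lceil\Delta\rceil$ least numbers unused at time $X$, and let $m=[\max U]$, so that $mw\le X+2\Delta$. Since $D_0=0$, we have $D_m\lesssim\Delta$. Lemma~\ref{Lceiling}, with $Y=mw$ and $Y'=(m+h)w\le X+4\Delta$, gives $\delta(X)\lesssim\Delta$. \bsq

\section{The leading term}

We now prove Theorem~\ref{T1}, along with the following.

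\begin{theorem}\label{T4}
For each $\theta<1$, every ordinary term satisfies $y_n=n+O(n/(\log n)^{\theta})$.
\end{theorem}

Assume for the moment that, for some fixed $\theta\in(0,1)$,
\begin{equation}\label{Dtheta}
\delta(t)\ll t/(\log t)^\theta ,
\end{equation}
and in this section put $\Delta=X/L^\theta$. By Lemma~\ref{Llarge} and Proposition~\ref{P1}, \eqref{Dtheta} is true for $\theta=1/3$. We turn \eqref{Dtheta} into bounds for every term, and feed those back into Proposition~\ref{P1}.

\begin{lemma}\label{Leven}
If an even number $u$ is unused at time $t\le4X$, then $u\ge t-\tO(\Delta)$.
\end{lemma}

\paragraph{Proof.}
Suppose $R=t-u\ge\Delta$. Up to $O(\Delta)$ exceptions, the terms with indices in $(u,t]$ are the integers in $(u,t]$. Even terms are never adjacent, so all but $O(\Delta)$ of the odd terms in this period directly follow an even term greater than $u$. By (S2), $\gg R/\la$ integers in $(u,t]$ are coprime to $u$, and these are odd. But if $y_n>u$ is even, $\gcd(y_{n+1},u)=1$ and $n+1\le t$, then step $n$ falls through $u$. So \eqref{falls} gives $R\lesssim\Delta+X/L$. \bsq

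\paragraph{Proof of Theorem~\ref{T1}.}
Let $y_n=qp$ be the first multiple of $p$, as in Lemma~\ref{Lnew}, and take $X=n$. Since $2p\notin V_{n-1}$, Lemma~\ref{Leven} gives $2p\ge n-\tO(\Delta)$. Every $qk$ with $n/q<k<p$ and $\gcd(k,y_{n-1})=1$ is used and exceeds $n$. By (S2) and \eqref{Dtheta}, $p\le n/q+\tO(\Delta)$. So for large $p$ we have $q=2$ and $2p=n+\tO(\Delta)$.

All even numbers below $p$ are now used, so $y_{n+2}=p$. At time $n+3$ the only used multiples of $p$ are $p$ and $2p$, which gives $y_{n+4}=\kappa p$. The first multiples of the primes occur in increasing order, by Lemma~\ref{Lnew}, so the large primes themselves do too. \bsq

\medskip
The multiplier $\kappa$ is $4$ or an odd prime. If $\kappa\ge5$, then $b'$ is divisible by every prime below $\kappa$, so $\kappa\ll\log p$. Applying (S1) for each $\kappa$, we see that an interval of length $R\ge X/L^{10}$ in $(0,X^3]$ contains
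\begin{equation}\label{special}
O(\la R/L)\quad\text{numbers that are not ordinary.}
\end{equation}

The next two lemmas give the upper and the lower bound. Both will be used again with smaller error terms.

\begin{lemma}\label{Lupper}
Let $s\in\{1,2\}$, $K\ge X/L^{3/2}$ and $B\le4X$. Let $f\ge0$ satisfy $|f(t)-t|\le B$ for $t\le4X$. Suppose that

{\rm (1)} for each $t\le4X$, at most $K$ ordinary multiples of $s$ in $V_t$ exceed $f(t)$;

{\rm (2)} the ordinary terms with $n\le4X$ satisfy $y_n\ge n-B$, and also $y_n\le n+B$ if $s=2$.

\noindent Then $y_n\le f(n)+\tO(K+B/L)$ whenever $n\le4X$, $y_{n-2}$ is composite and $\gcd(y_{n-1},s)=1$.
\end{lemma}

\paragraph{Proof.}
Let $R$ be the maximum of $y_n-f(n)$ over these $n$, attained at $n=t$. We may assume $R\ge K\la^{10}$. For either value of $s$, all ordinary terms with $n\le 4X$ satisfy $|y_n-n|\le B+R$.

Apply Lemma~\ref{Lthin} to $J=(f(t),f(t)+R/2]$. By (1) and \eqref{special}, $\sigma\ll\la^{-8}$, so every prime of $Q$ exceeds $\la^7$. Let $q$ be the least prime factor of $y_{t-2}$. Then $q\in Q$. Also $q\le L\sqrt R$, because $y_{t-2}$ is either a geyser or a composite number at most $8X+R$.

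The integers $k$ with $f(t)+R/2<sqk<y_t$ fill an interval of length $x=R/(2sq)\ge X^{1/3}$, and are at most $xL^2$. Of these, $\gg x/\la$ are coprime to $y_{t-1}$. Only $O(\sigma x)$ have a prime factor in $Q$ that is at most $x/L^{13}$, and by (S1) only $O(\la x/L)$ have any larger prime factor. So $\gg x/\la$ values of $k$ are coprime to $y_{t-1}$ and have no factor in $Q$.

For each such $k$ we have $sqk=y_n$ with $n<t$, and all prime factors of $y_{n-2}$ lie in $Q$. Hence $q\mid y_{n-2}$. We count the possibilities for $y_{n-2}$. At most one is prime. If $y_{n-2}$ is ordinary then so is $y_n$, so $y_{n-2}=t+O(B+R)$, and (S1) leaves $\ll(B+R)/(qL)$ values.

Finally, all but $O(1)$ geysers divisible by $q$ have multiplier $q$. Such a geyser follows a term divisible by all primes below $q$. That term is ordinary, hence at most $8X+R$, and since $q>\la^7$ there are $\ll R/(qL)$ choices for it.

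Altogether $R/(q\la)\ll(B+R)/(qL)$, so $R\ll\la B/L$. \bsq

\begin{lemma}\label{Llower}
Let $f(t)=t$ or $f(t)=\Phi(t)$, and let $X/L^2\le Z=o(X)$. Suppose every even ordinary term with $n\le4X$ satisfies $|y_n-f(n)|\le Z/100$. Then every composite term $y_n\le X$ has $f(n)\le X+7Z$.
\end{lemma}

\paragraph{Proof.}
For $1\le j\le7$ define $t_j$ by $f(t_j)=X+jZ$, and let $\sL_j$ be the set of composite numbers $\le X$ unused at time $t_j$. Its members are odd, by Lemma~\ref{Leven}, the hypothesis, and the fact that the geysers up to $X$ are used by time $(2/3+o(1))X$. We must show that $\sL_7$ is empty.

For $j\ge2$, {\em round $j$} is the period $(t_{j-1},t_j]$, and $M_j$ is the middle third of $(X+(j-1)Z,X+jZ]$. Every even ordinary number within $Z/10$ of $M_j$ is used in round $j$, at a distance $\gg Z$ from both ends.

\smallskip
{\em (i) Drops.} A {\em drop} is a fall through $X$ that lands on a composite number. After time $t_1$ all terms $2p$ exceed $X$. So after a drop the thread stays on composite numbers until it next rises through $X$. If some set of $\nu$ primes includes a factor of every member of $\sL_j$, Lemma~\ref{Lcross} therefore allows at most $H\nu+2$ drops between $t_j$ and $t_7$. We can always take $\nu\le\sqrt X$.

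Call $d>1$ {\em free} for $\sL_j$ if, for every $b\le X^3$ coprime to $d$, some multiple of $d$ in $\sL_j$ is coprime to $b$. If $d\le Z/100$ is free, each even multiple of $d$ in $M_j$ is ordinary and begins a drop. This gives $\gg Z/d$ drops in round $j$.

\smallskip
{\em (ii) We have $|\sL_2|\le X^{3/4+o(1)}$.} A term has $X^{o(1)}$ divisors, so by (i) the sum of $1/d$ over the $d\le Z/100$ free for $\sL_2$ is at most $X^{-1/2+o(1)}$. Thus at most $X^{1/2+o(1)}$ members of $\sL_2$ have such a divisor.

For each $d>1$ that is not free, fix a number $b_d$ witnessing this. Given $u\in\sL_2$, start with its least prime factor $d$. As long as $d$ is not free, multiply it by a prime dividing $\gcd(u,b_d)$. This ends with a free divisor $d(u)$ of $u$.

Let $k=\lfloor L/(4\la)\rfloor$. At most $X(\la+O(1))^k/k!=X^{3/4+o(1)}$ numbers $u\le X$ have $\omega(u)>k$. For the others there are at most $\sqrt X\,L^k\le X^{3/4}$ possible values of $d(u)$, and a value greater than $Z/100$ has $O(L^2)$ multiples up to $X$. This proves (ii).

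\smallskip
{\em (iii) Blocks.} Let $u\in\sL_j$, $j\ge2$, have least prime factor $q$. Consider consecutive primes $p<p'$ with $2p$ and $2p'$ within $Z/10$ of $M_j$. The {\em gap} of $p$ is the interval $(2p,2p')$, and the {\em epoch} of $p$ is the period strictly between the terms $2p$ and $2p'$. These two terms are coprime to $u$.

A {\em block} is a maximal run of consecutive terms, in one of these epochs, that all share a factor with $u$. As in the proof of surjectivity in [Applegate et al.\ 2015], if $y_n$ ends a block then $y_{n+2}<u$. Since $y_n$ is not twice a prime, $y_{n+2}\in\sL_{j-1}$. We claim that the number $N$ of blocks satisfies
\begin{equation}\label{blocks}
N\ge X^{-o(1)}\min(X/q,\ X^{4/5}).
\end{equation}

Mark $p$ if its epoch contains a block, so that at most $N$ primes are marked. There are $\gg Z/(qL)$ numbers $v=2qm\in M_j$ with $m$ prime, and each is used in a block. By (S4), at most $N+NX^{1/5}/q+O(X/(qL^{10}))$ of them lie in the gaps of marked primes. Any other $v$ is used in the epoch of a marked $p$ with $v>2p'$ or $v<2p$.

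If $v>2p'$, then $v$ begins a fall through $2p'$, by Lemma~\ref{Lnew}. Lemma~\ref{Lcross}, applied to the prime factors of $u$, allows at most $LH+2$ such falls in each block.

If $v<2p$, let $r$ be the last unmarked prime before $p$, and $r'$ the prime after $r$. As $v$ lies in the gap of an unmarked prime, $v<2r'$. The term $2r'$ comes two places after an even term, and was preferred to $v$. So $v$ shares a factor with the odd term $b$ just before $2r'$. Since $r$ is unmarked, $q\nmid b$, and hence $m\mid b$. This leaves at most $L$ choices of $v$ for each $p$.

Thus $Z/(qL)\ll NX^{o(1)}+NX^{1/5}/q$, which is \eqref{blocks}.

\smallskip
{\em (iv) Conclusion.} Since $N\le|\sL_{j-1}|$, (ii) and \eqref{blocks} show that all prime factors of members of $\sL_3$ exceed $X^{1/5}$. Let $j\ge4$ and $u\in\sL_j$. We claim that at least $X^{1/3}$ drops in rounds $j-1$ and $j$ begin at terms sharing a factor with $u$.

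We have $N\ge X^{1-o(1)}/q\ge X^{1/2-o(1)}$, and a block whose last term exceeds $X$ supplies a drop. So we may assume that at least half of the blocks end in members of $\sL_{j-1}$. Then some prime $r\mid u$ divides at least $X^{1-o(1)}/q$ members of $\sL_{j-1}$, which forces $q\le r\le X^{1/2+o(1)}$. A number $b\le X^3$ coprime to $r$ shares a factor with only $O(X^{4/5}/r)$ of these. So $r$ is free for $\sL_{j-1}$, and (i) proves the claim.

Let $\nu_j$ be the largest size of a set of pairwise coprime members of $\sL_j$. Such a set involves at most $4\nu_j$ primes, and these include a factor of every member of $\sL_j$. A term shares a factor with at most $15$ members of the set. By the claim and (i), $\nu_jX^{1/3}\ll H\nu_{j-2}+1$ for $j\ge5$. From $\nu_3\le\sqrt X$ we get $\nu_5\le X^{1/6+o(1)}$, and then $\nu_7=0$. \bsq

\paragraph{Proof of Theorem~\ref{T4}.}
Assume \eqref{Dtheta}. Lemma~\ref{Lupper} with $s=1$, $f(t)=t$ and $B=4X$ gives $y_n\le n+\tO(\Delta)$ for ordinary terms. Together with Lemma~\ref{Leven}, this lets us apply Lemma~\ref{Llower} with $Z=\tO(\Delta)$, for every large $X$. So all ordinary terms with $n\le X$ satisfy $y_n=n+\tO(\Delta)$. There are $O(X/L)$ other terms, and Proposition~\ref{P1} gives \eqref{Dtheta} with any exponent less than $(1+\theta)/2$. Finitely many repetitions reach any exponent less than $1$. \bsq

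\section{The even and odd frontiers}

From now on
$$A=X/L^{0.99},\qquad W=AL^{0.4},\qquad \Delta=\sqrt{AW/L}=X/L^{1.29}.$$
By Theorem~\ref{T4}, $|y_n-n|\le A/10$ for ordinary terms with $n\le4X$. By Theorem~\ref{T1} and (S1), a period of length $R\ge A$ contains $O(R/L)$ primes and geysers. So (P1) holds, and (P2) follows from \eqref{special}.

If $V_t$ contains $k$ even ordinary numbers, let $E(t)$ be the $k$th smallest even ordinary number (or $0$ if $k=0$). Define $C(t)$ in the same way from the odd ordinary numbers. These {\em frontiers} are nondecreasing, and are within $A/5$ of $t$ for $t\le4X$.

\begin{prop}\label{P2}
Up to $\tO(\Delta)$ exceptions, the ordinary numbers used at time $X$ are the even ones up to $E(X)$ and the odd ones up to $C(X)$.
\end{prop}

Before the proof we compare the two frontiers, for $t\asymp X$. Let $\Pi$, $K_0$ and $K_1$ be the numbers of primes, even geysers and odd geysers in $V_t$. Then $K_0+K_1=\Pi+O(1)$ and $\Pi=t/(2\log t)+O(A/L)$. Let $\Omega$ be the number of adjacent pairs of odd terms up to time $t$, and split $\Gamma=\Gamma_0+\Gamma_1$ into even and odd geysers. There are $(t-\Omega)/2+O(1)$ even terms and $(t+\Omega)/2+O(1)$ odd terms in $V_t$. Hence
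\begin{equation}\label{count}
\begin{aligned}
E(t)&=t-\Omega-2K_0+2\Gamma_0(E(t))+O(1),\\
C(t)&=t+\Omega+2\pi(C(t))+2\Gamma_1(C(t))-2\Pi-2K_1+O(1).
\end{aligned}
\end{equation}
Each large prime follows an odd term, so $\Omega\ge\Pi-O(1)$. All geysers up to $1.4t$ lie in $V_t$, so $\Gamma_0(E(t))\le K_0$. Therefore
\begin{equation}\label{gap}
g(t):=C(t)-E(t)\ge2\pi(C(t))-2\Pi-O(1)=(1+o(1))\,t/\log t .
\end{equation}
In any period the even terms outnumber the odd terms by at most one. With \eqref{special} this gives
\begin{equation}\label{mono}
g(t)\le g(X)+\tO(W/L)=g(X)+o(\Delta)\qquad(X-W\le t\le X).
\end{equation}

\paragraph{Proof of Proposition~\ref{P2}.}
Apply Lemma~\ref{Ldrift} with $g=g(X)$, so that $hw\le A$. Every $n\in\sD_{i,i+h}$ is within $A+1$ of $iw$, so $D_i\ll A$. Summing the inequality of the lemma gives
\begin{equation}\label{strict}
\sum_i w(1-\alpha_i)(1-\beta_i)\ll A .
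\end{equation}
Call a cell {\em early} if it lies in $(X-W+2A,X-3A]$. We claim that $D_i<\Delta$ for some early cell $J_i$.

Suppose not. For early $J_i$, (S2) shows that a rough $v\in S'_{i,i+h}$ is coprime to $y_n$ for at least $\Delta/2$ indices $n\in\sD_{i,i+h}$. By Lemma~\ref{Lstable} these sets $S'_{i,i+h}$ contain $\tO(\Delta)$ rough numbers in all. Every cell contains $\gg w/\la$ rough numbers, and they are odd. So $1-\beta_i\gg1/\la$, except on early cells of total length $\tO(\Delta)$. By \eqref{strict}, all but $\tO(A)$ even numbers $u$ in early cells are followed in the sequence by a term greater than $u+hw$.

The early cells therefore contain an interval $(x,x+4A]$ with only $\tO(A^2/W)=o(\Delta)$ exceptions. Put $t=x+3A$. All ordinary numbers up to $x+hw$ lie in $V_t$. The even ordinary members of $V_t$ above $x$ lie in $(x,x+4A]$, and there are $(E(t)-x)/2+o(\Delta)$ of them. All but $o(\Delta)$ of these are followed by odd ordinary members of $V_t$ above $x+hw$. Hence
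$$C(t)-(x+hw)\ge E(t)-x-o(\Delta).$$
This says $g(t)\ge g(X)+\Delta-o(\Delta)$, contrary to \eqref{mono}. The claim follows.

By Lemma~\ref{Ldrift} we now have $D_i\lesssim\Delta$ for all cells within $A$ of $X$. Let $U$ consist of the $\lceil\Delta\rceil$ least ordinary numbers unused at time $X$. They lie within $A/5$ of $X$. Put $Y=w[\max U]$ and $Y'=Y+hw$.

All but $O(\Delta)$ ordinary numbers up to $Y$ are used, so $E(X)\ge Y-O(\Delta)$. By Lemma~\ref{Lceiling}, only $\tO(\Delta)$ ordinary numbers above $Y'$ are used, so $C(X)\le Y'+\tO(\Delta)$. But $Y'-Y=C(X)-E(X)+O(\Delta)$. Therefore $E(X)=Y+\tO(\Delta)$ and $C(X)=Y'+\tO(\Delta)$.

It follows that only $\tO(\Delta)$ even ordinary numbers up to $E(X)$ are unused, and only $\tO(\Delta)$ odd ordinary numbers above $C(X)$ are used. In each parity, the ordinary numbers unused up to the frontier are exactly as many as those used above it. \bsq

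\medskip
The proposition applies at every scale, so it holds with error $\tO(\Delta)$ at all times $t\le4X$. Lemma~\ref{Lupper}, with $B=A$ and $(s,f)=(2,E)$ or $(1,C)$, now gives for $n\le4X$
\begin{align}
y_n&\le E(n)+\tO(\Delta)&&\text{if $y_{n-2}$ is composite and $y_{n-1}$ is odd,}\label{upE}\\
y_n&\le C(n)+\tO(\Delta)&&\text{if $y_n$ is ordinary.}\label{upC}
\end{align}

\section{Alternation and the second term}

It remains to show that the odd composite numbers left far behind the odd frontier are much rarer than the primes. For $\gamma\in\{1,5/4\}$, call an odd ordinary term {\em $\gamma$-late} if
$$y_n<C(n)-\frac{n}{10(\log n)^\gamma}.$$

\begin{lemma}\label{Llate}
The number of $\gamma$-late terms in $V_X$ is $\tO(\Delta L^{\gamma-1})$.
\end{lemma}

\paragraph{Proof.}
Put $G=X/(100L^\gamma)$ and let $X/3\le t\le2X$. Consider the period $(t,t+G]$. By Proposition~\ref{P2}, all but $\tO(\Delta)$ of its odd terms are ordinary and exceed $C(t)$. If such a term is followed by another odd term, it begins a fall through $C(t)$, by \eqref{upE} and \eqref{gap}. So by \eqref{falls} the period contains $\tO(\Delta)$ adjacent pairs of odd terms. Consequently
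\begin{equation}\label{speed}
E(t+r)=E(t)+r+\tO(\Delta),\quad C(t+r)=C(t)+r+\tO(\Delta)\qquad(0\le r\le G).
\end{equation}

Let $J=(C(t)-G,C(t)]$, $J'=(C(t),C(t)+G]$ and $J''=(E(t),E(t)+G]$. Let $I$ be the set of $n$ in the period such that $y_{n-1}\in J'$ is odd, $y_n\in J''$ is even, and $y_{n+1}>C(t)$. By Proposition~\ref{P2} and \eqref{speed}, all but $\tO(\Delta)$ even numbers of $J''$ occur as $y_n$ with $n\in I$. Likewise, all odd numbers of $J'$ outside a set $\mathcal E$ of size $\tO(\Delta)$ occur as $y_{n-1}$ with $n\in I$.

Let $\sL$ be the set of odd composite numbers in $J$ unused at time $t+G$. We claim that
\begin{equation}\label{sparse}
|\sL|\lesssim\Delta/L .
\end{equation}
Let $\sL^{(d)}$ consist of its members with smooth part $d$. By (S3) we need only consider odd $d\le X^{1/10}$. There are $\gg G/\la$ indices $n\in I$ for which $y_n$ is twice a rough number, so Lemma~\ref{Lmiss}(1) gives $|\sL^{(d)}|\lesssim G/(dL)$.

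Let $d>1$. If $d\mid y_{n-1}$ for some $n\in I$, every member of $\sL^{(d)}$ shares with $y_n$ a prime $>z$. Then $|\sL^{(d)}|\ll G/(dL^3)$, which is negligible even after summing over $d$. Otherwise all the $\gg G/(d\la)$ numbers of $J'$ with smooth part $d$ lie in $\mathcal E$. The sum of $1/d$ over these $d$ is therefore $\tO(\Delta/G)$, and they contribute $\tO(\Delta/L)$.

Now let $d=1$. Split the primes in $(z,2\sqrt X]$ into the set $Q$ of those dividing some $y_{n-1}$ with $n\in I$, and the remaining set $Q'$. As in \eqref{blocked}, $O(G/L^2)$ members of $\sL^{(1)}$ have a factor in $Q$. By (S3), each $q\in Q'$ has $\gg G/q$ odd multiples in $J'$ with at most $10\la+1$ distinct prime factors. All of these lie in $\mathcal E$, so $\sum_{q\in Q'}1/q\lesssim\Delta/G$, and in particular this sum is $o(1)$.

A member of $\sL^{(1)}$ with no factor in $Q$ is composite, so its least prime factor $q$ lies in $Q'$. Its cofactor has no prime factor up to $X^{1/10}$ outside $Q'$. By (S1) there are $\ll\sum_{q\in Q'}G/(qL)\lesssim\Delta/L$ such members. This proves \eqref{sparse}.

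Finally let $y_n$ be $\gamma$-late with $X/2<n\le X$, so that $y_n<C(n)-5G$. Let $t$ be the first multiple of $G/2$ with $C(t)\ge y_n$. By \eqref{speed}, $y_n>C(t)-G$ and $C(t+G)<C(n)$. So $y_n$ belongs to the set $\sL$ for this $t$. There are $O(X/G)$ values of $t$, which gives $\tO(\Delta L^{\gamma-1})$ terms. Summing over dyadic ranges of $n$ finishes the proof. \bsq

\paragraph{Proof of Theorem~\ref{T3}.}
Let $n$ be a large defect. If $y_{n-2}$ is composite, then $y_n$ is ordinary, and it is $1$-late by \eqref{upE} and \eqref{gap}.

Suppose instead that $y_{n-2}$ is a prime $p$. Then $y_{n-4}=2p$, so $y_{n-5}$ and $y_{n-3}$ are odd. By Theorem~\ref{T1}, neither $y_{n-3}$ nor $y_{n-1}$ is prime. So $n-1$ is a defect of the first kind.

By Lemma~\ref{Llate} there are therefore $\tO(\Delta)$ defects up to $X$, and this is $O(\rho(X))$. \bsq

\paragraph{Proof of Theorem~\ref{T2}.}
The count of defects just obtained gives $\Omega=\Pi+\tO(\Delta)$ in \eqref{count}. It also gives $K_0\lesssim\Delta$, because a large even geyser directly follows a defect. So $\Gamma_0(E(t))$ and $\Gamma_0(C(t))$ are $\tO(\Delta)$ as well. By \eqref{special}, $\pi$ and $\Gamma$ change by $\tO(A/L)$ over an interval of length $A$. Hence, for $t\asymp X$,
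\begin{equation}\label{fronts}
E(t)=\Phi(t)+\tO(\Delta),\qquad C(t)=\Psi(t)+\tO(\Delta).
\end{equation}
The upper bounds in (1) and (3) now follow from \eqref{upE} and \eqref{upC}.

For the lower bound in (1), let $u=y_X$ be even and ordinary, and suppose $R=E(X)-u\ge\Delta$. Note that $R\le A$. By Proposition~\ref{P2} and \eqref{fronts}, up to $\tO(\Delta)$ exceptions the terms in the period $(X-R/2,X)$ are the even numbers of $(E(X)-R/2,E(X)]$ and the odd numbers of $(C(X)-R/2,C(X)]$. The former exceed $u$, and $\gg R/\la$ of the latter are coprime to $u$. As in Lemma~\ref{Leven}, all but $\tO(\Delta)$ of these produce a fall through $u$. By \eqref{falls} there are $O(A/L)$ such falls, so $R\lesssim\Delta$. This proves (1), with error $\tO(\Delta)$ for $n\le4X$.

Part (2) follows from Theorem~\ref{T1} by applying (1) to the term $2p$. Lemma~\ref{Llower}, with $f=\Phi$ and $Z=\tO(\Delta)$, gives the lower bound in (3). The last assertion of (3) holds for every odd ordinary term that is not $\frac54$-late, and by Lemma~\ref{Llate} only $\tO(X/L^{1.04})$ terms of $V_X$ are $\frac54$-late. \bsq

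\section{Open questions}

We have not proved that there are only finitely many defects, which is what Hypothesis A requires. The proof of Theorem~\ref{T3} reduces this to showing that only finitely many terms are $1$-late. That would also show that there are finitely many fixed points, since by Theorem~\ref{T2} and \eqref{fronts} every large fixed point is $1$-late. Our counting arguments cannot exclude an isolated late term.

We have not computed the threshold in Theorem~\ref{T1}, so the order of the primes is settled only with finitely many possible exceptions. Nor do we know that the multipliers $\kappa$ have limiting frequencies. Without that, we can say only that the limit points of $(\Psi(n)-n)(\log n)/n$ lie in $[1/2,\,7/6]$, while the empirical value is about $0.96$. Finally, these methods say nothing about the existence of infinite cycles, either for this permutation or for the EKG sequence.

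\section*{References}

\begin{description}
\item[{[Applegate et al.\ 2015]}]
D. L. Applegate, H. Havermann, R. G. Selcoe, V. Shevelev, N. J. A. Sloane and R. Zumkeller, The Yellowstone permutation, {\em J. Integer Seq.}, {\bf 18} (2015), Article 15.6.7.

\item[{[Frankl 1982]}]
P. Frankl, An extremal problem for two families of sets, {\em European J. Combin.}, {\bf 3} (1982), 125--127.

\item[{[Halberstam and Richert 1974]}]
H. Halberstam and H.-E. Richert, {\em Sieve Methods}, Academic Press: London 1974.

\item[{[Hofman and Pilipczuk 2008]}]
P. Hofman and M. Pilipczuk, A few new facts about the EKG sequence, {\em J. Integer Seq.}, {\bf 11} (2008), Article 08.4.2.

\item[{[Lagarias et al.\ 2002]}]
J. C. Lagarias, E. M. Rains and N. J. A. Sloane, The EKG sequence, {\em Experiment. Math.}, {\bf 11} (2002), 437--446.

\item[{[Nichols 2026]}]
N. M. Nichols, Surjectivity of the Enots Wolley sequence, arXiv:2609.18054.

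\item[{[Saffari and Vaughan 1977]}]
B. Saffari and R. C. Vaughan, On the fractional parts of $x/n$ and related sequences II, {\em Ann. Inst. Fourier}, {\bf 27} (1977), no.~2, 1--30.
\end{description}

\end{document}
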